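\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}[defi]{Remark}
\newtheorem{ex}[defi]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}
\newtheorem*{theo*}{Theorem}

\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Nev}{\mathcal{N}}
\newcommand{\Rat}{\mathcal{R}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\Ser}{\mathsf{S}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\uno}{\mathbf{1}}
\newcommand{\im}{\operatorname{Im}}
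\newcommand{\ii}{\mathrm{i}}
\newcommand{\NCirr}{\mathrm{NC}^{\scriptscriptstyle\mathrm{irr}}}

\title[Positivity and identities for non-commutative convolutions]{Positivity and identities for non-commutative convolutions via shuffle algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all identities and all positivity-preserving formulas in the calculus generated by the free, Boolean, monotone, orthogonal, conditionally free and conditionally monotone additive convolutions, their deconvolutions, and real free and Boolean powers. To each formula we attach a canonical finite array of real numbers, its reduced Butcher tableau. We prove that the formula sends compactly supported probability measures on the real line to probability measures if and only if this array has no negative entry, and that two formulas agree on such measures if and only if their arrays coincide. Hence every identity of this calculus follows from the shuffle axioms, and positivity in one variable implies positivity in any number of non-commuting variables. We also classify the pre-Lie series that preserve joint distributions of bounded operators. To every order, each of them is an iteration of conditionally monotone convolutions and Boolean powers.
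\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Each notion of independence in non-commutative probability comes with an additive convolution of probability measures. Besides the free, Boolean and monotone convolutions $\boxplus$, $\uplus$ and $\blacktriangleright$, the theory contains the \emph{conditionally free} convolution of Bo\.zejko, Leinert and Speicher \cite{BLS}, the \emph{conditionally monotone} convolution of Hasebe \cite{Has}, and the \emph{orthogonal} and \emph{subordination} convolutions of Lenczewski \cite{Len}. A large literature is devoted to the way in which these operations interact, and many of its results are of one of two kinds.

Results of the first kind are \emph{identities}. Examples are Lenczewski's decomposition $\mu\blacktriangleright\nu=(\mu\vdash\nu)\uplus\nu$, and the discovery of Belinschi and Nica \cite{BN08} that the maps $\mathbb{B}_t(\mu)=(\mu^{\boxplus(1+t)})^{\uplus 1/(1+t)}$ form a semigroup. Results of the second kind are \emph{positivity theorems}. They assert that an expression which at first defines only a sequence of moments is always a probability measure. Nica and Speicher \cite{NS96} proved this for $\mu^{\boxplus t}$ with $t\geq1$. The subordination theorem of Voiculescu \cite{Voi} and Biane \cite{Bia} proves it for the solution $\sigma$ of $\mu\blacktriangleright\sigma=\mu\boxplus\nu$. Several statements of both kinds were first found for measures on the line, and were then established by separate arguments for tuples of non-commuting variables \cite{BN09,Nic}.

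Ebrahimi-Fard and Patras \cite{EFP1,EFP2,EFP3,EFP4} regard a distribution as a character of a Hopf algebra whose dual is a \emph{shuffle algebra}. Free, Boolean and monotone cumulants then become three logarithms, and many identities can be derived from the three shuffle axioms. Celestino and Ebrahimi-Fard \cite{CEF} brought the conditionally monotone and orthogonal convolutions into this framework, so that all the operations above are now expressed in a single algebraic language. Two questions arise. Is this language complete, in the sense that it proves every identity which holds for measures? And which of the expressions that can be written in it preserve positivity?

The closest general theory is the operad of tree convolutions of Jekel and Liu \cite{JL}, developed further in \cite{DJW,JOW}. It produces many positive operations, and it proves identities between them by manipulating trees. These are sufficient conditions, and they concern expressions without deconvolutions. Necessary conditions are known for particular families, such as the convolution powers treated by Shlyakhtenko \cite{Shl}. We are not aware of an earlier necessary and sufficient criterion for either question.

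\subsection*{Contributions of the paper}

We answer both questions. A \emph{convolution formula} is a finite expression built from the operations above, their deconvolutions, and free and Boolean powers with arbitrary real exponents (Definition~\ref{def:formula}). In terms of the transform $K_\mu(z)=z-1/G_\mu(z)$, where $G_\mu$ is the Cauchy transform, every formula $\mu=f(\mu_1,\ldots,\mu_N)$ can be brought into the form
\[
K_\mu(z)=\sum_j b_j\,K_{\mu_{c(j)}}(\omega_j(z)),\qquad
\omega_i(z)=z-\sum_j a_{ij}\,K_{\mu_{c(j)}}(\omega_j(z)).
\]
These are the equations of a Runge--Kutta method, and we call the real matrix $(a_{ij})$, together with the weights $b_j$ and the colours $c(j)$, a \emph{tableau}. Merging and deleting redundant indices, which is a finite computation, gives the \emph{reduced tableau} of $f$. Our main results, Theorems~\ref{thm:positive} and~\ref{thm:identity}, can be summarized as follows.

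\begin{theo*}
A convolution formula sends finitely supported probability measures on $\R$ to probability measures if and only if its reduced tableau has no negative entry. In that case it preserves positivity in any number of non-commuting variables.

Two convolution formulas agree on finitely supported probability measures on $\R$ if and only if their reduced tableaux are isomorphic. In that case their equality is a consequence of the shuffle axioms.
\end{theo*}

Thus both questions are decided by an algorithm, and the passage from one variable to several is automatic. The criterion also tells exactly which formulas take only freely infinitely divisible values (Corollary~\ref{cor:fid}).

Monotone and conditionally monotone cumulants lead outside the class of finite formulas, to infinite series of pre-Lie products. In Theorem~\ref{thm:series} we classify the pre-Lie series that preserve joint distributions of bounded self-adjoint operators. They are given by non-negative tableaux indexed by a compact space, and they are detected by a single test on $2\times2$ matrices. To every order, each of them is an iteration of conditionally monotone convolutions and non-negative Boolean powers.

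Several ingredients are borrowed. The composition and inversion rules for tableaux, and tableaux with infinite index sets, are due to Butcher \cite{But}. The two reduction steps are those of Hundsdorfer--Spijker \cite{HS} and Dahlquist--Jeltsch; see \cite[Sec.~IV.12]{HW}. Coefficients from the theory of numerical integrators already appear in the cumulant formulas of \cite{CEFPP}. That non-negative tableaux preserve positivity follows from constructions in \cite{Len,JL}. The new content lies in the converse statements. Their main difficulty is that a single variable does not distinguish the trees which index a pre-Lie series. Indeed, the passage from one variable to several fails for general series (Remark~\ref{rem:sharp}). Our proof for tableaux is therefore analytic.

\subsection*{Organization of the paper}

Section~\ref{sec:prelim} collects what we need about shuffle algebras and distributions. In Section~\ref{sec:tableaux} we attach a reduced tableau to every convolution formula. The positivity criterion is proved in Section~\ref{sec:positivity}, and the description of all identities is deduced from it in Section~\ref{sec:identities}. Finally, Section~\ref{sec:series} treats pre-Lie series and their relation with the conditionally monotone convolution.

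\section{Shuffle algebras and non-commutative distributions}
\label{sec:prelim}

We fix the notation, following \cite{CEF}, and recall some known facts. We write $[n]=\{1,\ldots,n\}$.

\subsection{Shuffle algebras}

By a \emph{shuffle algebra} we mean a real vector space $\D=\prod_{n\geq1}\D_n$ with two bilinear products $\prec$ and $\succ$, defined degree by degree and adding degrees, such that
\[
(f\prec g)\prec h=f\prec(g*h),\quad (f\succ g)\prec h=f\succ(g\prec h),\quad f\succ(g\succ h)=(f*g)\succ h,
\]
where $f*g=f\prec g+f\succ g$. We adjoin a unit $\epsilon$ with $f\prec\epsilon=f=\epsilon\succ f$ and $\epsilon\prec f=0=f\succ\epsilon$. Then $\epsilon+\D$ is a group for $*$. The equations
\[
\Phi=\epsilon+\Phi\succ\beta,\qquad \Phi=\epsilon+\kappa\prec\Phi
\]
define bijections $\beta\mapsto\E_\succ(\beta)$ and $\kappa\mapsto\E_\prec(\kappa)$ from $\D$ onto $\epsilon+\D$, and $\E_\prec(\kappa)^{*-1}=\E_\succ(-\kappa)$; see \cite{EFP1,EFP3}. For $\alpha,\gamma\in\D$ we put
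\[
\alpha\vdash\gamma:=\Psi^{*-1}\succ\alpha\prec\Psi,\qquad\text{where }\Psi=\E_\succ(\gamma).
\]
This expression is linear in $\alpha$, and $\alpha\vdash0=\alpha$. Its component of degree $n$ involves only components of $\gamma$ of degree less than $n$.

\begin{lemma}[{cf.~\cite[Prop.~5.1]{CEF}}]
For $\alpha,\gamma,\delta\in\D$ we have
\begin{equation}
\label{eq:rules}
\E_\succ(\alpha)*\E_\succ(\gamma)=\E_\succ(\gamma+\alpha\vdash\gamma),\qquad
(\alpha\vdash\gamma)\vdash\delta=\alpha\vdash(\delta+\gamma\vdash\delta).
\end{equation}
\end{lemma}

\begin{proof}
With $\Phi=\E_\succ(\alpha)$ and $\Psi=\E_\succ(\gamma)$, the axioms give
\[
(\Phi*\Psi)\succ(\gamma+\alpha\vdash\gamma)=\Phi\succ(\Psi-\epsilon)+(\Phi-\epsilon)\prec\Psi=\Phi*\Psi-\epsilon,
\]
which is the first identity. With $\Lambda=\E_\succ(\delta)$, they give $(\alpha\vdash\gamma)\vdash\delta=(\Psi*\Lambda)^{*-1}\succ\alpha\prec(\Psi*\Lambda)$. So the second identity follows from the first.
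\end{proof}

\subsection{Distributions as characters}

A \emph{distribution in $d$ variables} is a unital linear functional $\Phi$ on $\C\langle x_1,\ldots,x_d\rangle$, where the letters $x_s$ are self-adjoint. It is \emph{positive} if $\Phi(p^*p)\geq0$ for every polynomial $p$. It is \emph{bounded} if $|\Phi(w)|\leq C^{|w|}$ for some $C$ and all words $w$. The positive bounded distributions are the joint distributions of $d$ bounded self-adjoint operators in a state.

Distributions are the characters of the double tensor Hopf algebra over the span of the letters. The linear forms on this Hopf algebra that vanish on the unit make up a shuffle algebra \cite{EFP1}. We identify the space $\mathfrak g$ of infinitesimal characters with the linear functionals on polynomials without constant term. If a distribution is written as $\Phi=\E_\succ(\beta)=\E_\prec(\kappa)$, then $\beta,\kappa\in\mathfrak g$ are its Boolean and free cumulants. Moreover, $*$ is the monotone convolution \cite{EFP2,EFP3}. In particular,
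\begin{equation}
\label{eq:boolean}
\Phi(w)=\sum_{w=w_1\cdots w_m}\beta(w_1)\cdots\beta(w_m),
\end{equation}
where the sum runs over all factorizations into non-empty words. It follows that $\Phi$ is bounded if and only if $\beta$ satisfies an exponential bound.

Let $\alpha,\gamma\in\mathfrak g$ and $\Psi=\E_\succ(\gamma)$. Then $\alpha\vdash\gamma\in\mathfrak g$. Summing the free cumulants of $\Psi$ in \cite[Lem.~3.4]{CEF}, we get for a word $w$ of length $n$
\begin{equation}
\label{eq:orth}
(\alpha\vdash\gamma)(w)=\sum_{\{1,n\}\subseteq V\subseteq[n]}\alpha(w_V)\,\Psi(w_{J_1})\cdots\Psi(w_{J_r}).
\end{equation}
Here $w_V$ is the subword indexed by $V$, and $J_1,\ldots,J_r$ are the maximal intervals of $[n]\setminus V$.

We call $\beta\in\mathfrak g$ \emph{conditionally positive} if the numbers $\beta(x_s)$ are real and $\beta(p^*p)\geq0$ for all $p$ without constant term. Such forms make up a convex cone, closed under pointwise limits. The next lemma is well known; compare \cite{SW,Len,JL}.

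\begin{lemma}
\label{lem:cp}
The distribution $\E_\succ(\beta)$ is positive if and only if $\beta$ is conditionally positive. If $\alpha$ and $\gamma$ are conditionally positive, then so is $\alpha\vdash\gamma$.
\end{lemma}

\begin{proof}
By the GNS construction, $\beta$ is conditionally positive if and only if there are real numbers $m_s$, and vectors $v_s$ and symmetric operators $X_s$ of a pre-Hilbert space $E$, such that
\begin{equation}
\label{eq:gns}
\beta(x_s)=m_s,\qquad \beta(x_{s_1}\cdots x_{s_n})=\langle v_{s_1},X_{s_2}\cdots X_{s_{n-1}}v_{s_n}\rangle\quad(n\geq2).
\end{equation}
Likewise, a distribution is positive if and only if it is the distribution, in the vector $1\oplus0$, of symmetric operators $\left(\begin{smallmatrix}m_s&v_s^*\\ v_s&X_s\end{smallmatrix}\right)$ on some $\C\oplus E$. Multiplying these matrices and comparing with \eqref{eq:boolean} shows that their Boolean cumulants are \eqref{eq:gns}. This proves the first claim.

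Now let $\alpha$ be given by \eqref{eq:gns}. Let $\E_\succ(\gamma)$ be the distribution of symmetric operators $Y_s$ in a unit vector $e$, and let $P$ be the projection onto $\C e$. By \eqref{eq:orth}, the form $\alpha\vdash\gamma$ is given by \eqref{eq:gns} with the vectors $v_s\otimes e$ and the operators $X_s\otimes P+1\otimes Y_s$.
\end{proof}

\subsection{Distributions in one variable}

For $d=1$ we encode $\alpha\in\mathfrak g$ by the formal series $K_\alpha(z)=\sum_{n\geq1}\alpha(x^n)z^{1-n}$. If $\Psi=\E_\succ(\gamma)$, then $G_\Psi(z):=\sum_{n\geq0}\Psi(x^n)z^{-n-1}$ equals $1/(z-K_\gamma(z))$ by \eqref{eq:boolean}. Therefore \eqref{eq:orth} reads
\begin{equation}
\label{eq:orthK}
K_{\alpha\vdash\gamma}(z)=\sum_{k\geq1}\alpha(x^k)G_\Psi(z)^{k-1}=K_\alpha\big(z-K_\gamma(z)\big).
\end{equation}

Let $\Nev$ be the set of holomorphic functions on the upper half-plane $\C^+$ with non-positive imaginary part. We say that a germ at $\infty$ \emph{belongs to $\Nev$} if it agrees with an element of $\Nev$ on $\{z\in\C^+:|z|>R\}$ for some $R$. Let $\Rat\subset\Nev$ be the convex cone of rational functions
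\[
m+\sum_{l=1}^k\frac{t_l}{z-\xi_l},\qquad m,\xi_l\in\R,\quad t_l\geq0,
\]
and let $\Rat_0$ be the subcone given by $m=0$. We use the following standard facts \cite{BV,SW}.
\begin{enumerate}[label=\roman*)]
\item For a probability measure $\mu$ on $\R$, the function $K_\mu(z)=z-1/G_\mu(z)$ lies in $\Nev$. It lies in $\Rat$ if and only if $\mu$ is finitely supported, and every element of $\Rat$ arises in this way.
\item Probability measures $\mu_n$ converge weakly to a probability measure $\mu$ if and only if $K_{\mu_n}\to K_\mu$ locally uniformly on $\C^+$.
\item A sequence in $\Nev$ that converges pointwise on a non-empty open subset of $\C^+$ converges locally uniformly on $\C^+$ to an element of $\Nev$.
\item If $\omega:\C^+\to\C^+$ is holomorphic and $\omega(\ii y)/\ii y\to1$ as $y\to\infty$, then $z-\omega(z)$ lies in $\Nev$.
\end{enumerate}

\section{Convolution formulas as Butcher tableaux}
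\label{sec:tableaux}

The aim of this section is to replace an arbitrary expression in convolutions by a finite array of numbers. Throughout, $\D$ is a shuffle algebra and $N\geq1$ is fixed.

\subsection{Convolution formulas}

Boolean convolution and its powers are defined on $\epsilon+\D$ by
\[
\E_\succ(\alpha)\uplus\E_\succ(\gamma)=\E_\succ(\alpha+\gamma),\qquad \E_\succ(\alpha)^{\uplus t}=\E_\succ(t\alpha)\quad(t\in\R).
\]
Replacing $\E_\succ$ by $\E_\prec$ defines free convolution and its powers.

\begin{defi}[Convolution formula]
\label{def:formula}
A \emph{convolution formula} is a finite expression built from $\epsilon$ and variables $\Phi_1,\ldots,\Phi_N$ by means of the products $\uplus$ and $*$, the powers $\Phi\mapsto\Phi^{\uplus t}$ with $t\in\R$, and the inverse $\Phi\mapsto\Phi^{*-1}$. A variable may occur any number of times.
\end{defi}

All the operations named in the introduction are of this form. The free and orthogonal convolutions and the free powers are
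\begin{equation}
\label{eq:free}
\Phi\boxplus\Psi=(\Phi^{*-1}\uplus\Psi^{*-1})^{*-1},\qquad
\Phi\vdash\Psi=(\Phi*\Psi)\uplus\Psi^{\uplus-1},\qquad
\Phi^{\boxplus t}=\big((\Phi^{*-1})^{\uplus t}\big)^{*-1}.
\end{equation}
Note that $\E_\succ(\alpha)\vdash\E_\succ(\gamma)=\E_\succ(\alpha\vdash\gamma)$. The subordination convolution is $\Phi^{*-1}*(\Phi\boxplus\Psi)$. By \cite{EFP4} and \cite[Thm.~5.4]{CEF}, the first components of the c-free and c-monotone convolutions of the pairs $(\Phi_1,\Psi_1)$ and $(\Phi_2,\Psi_2)$ are, respectively,
\begin{gather}
\big((\Phi_1\vdash\Psi_1^{*-1})\uplus(\Phi_2\vdash\Psi_2^{*-1})\big)\vdash(\Psi_1\boxplus\Psi_2),\notag\\
\Phi_2\uplus(\Phi_1\vdash\Psi_2).\label{eq:cmon}
\end{gather}
Monotone powers with non-integer exponents are not included. They belong to Section~\ref{sec:series}.

\begin{defi}[Tableau]
A \emph{tableau} $T=(A,b,c)$ consists of a finite set $I$ of \emph{stages}, a real matrix $A=(a_{ij})_{i,j\in I}$, a real row vector $b=(b_j)_{j\in I}$ and a colouring $c:I\to[N]$. It is \emph{non-negative} if all entries of $A$ and $b$ are non-negative. Given $\Phi_l=\E_\succ(\beta_l)$ for $l\in[N]$, we solve
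\begin{equation}
\label{eq:stages}
k_i=\beta_{c(i)}\vdash\Big(\sum_{j\in I}a_{ij}k_j\Big),\qquad i\in I,
\end{equation}
and define the \emph{output} of $T$ as $T(\Phi_1,\ldots,\Phi_N):=\E_\succ\big(\sum_jb_jk_j\big)$.
\end{defi}

The system \eqref{eq:stages} has exactly one solution in $\D^I$, because it determines each homogeneous component from those of lower degree. The solution is the limit, degree by degree, of the iteration of \eqref{eq:stages} starting from $0$. The next proof is Butcher's calculus \cite{But}, written in a shuffle algebra.

\begin{prop}
\label{prop:tableau}
For every convolution formula there is a tableau with the same output in every shuffle algebra.
\end{prop}

\begin{proof}
The empty tableau gives $\epsilon$. A single stage of colour $l$ with $A=(0)$ and $b=(1)$ gives $\Phi_l$. Let $f$ and $f'$ have tableaux $(A,b)$ and $(A',b')$, and let $\uno$ denote a column of ones. We claim that the following are tableaux of the indicated formulas, where every stage keeps its colour:
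\begin{align*}
f\uplus f'&:\ \left(\begin{pmatrix}A&0\\0&A'\end{pmatrix},(b,b')\right),& f^{\uplus t}&:\ (A,tb),\\
f*f'&:\ \left(\begin{pmatrix}A&\uno b'\\0&A'\end{pmatrix},(b,b')\right),& f^{*-1}&:\ (A-\uno b,-b).
\end{align*}
The first line is clear. For the second, let $(k_i)$ and $(k'_i)$ be the solutions of \eqref{eq:stages} for the two tableaux. For any $\delta\in\D$, the elements $\tilde k_i=k_i\vdash\delta$ satisfy, by \eqref{eq:rules},
\[
\tilde k_i=\beta_{c(i)}\vdash\Big(\delta+\sum_ja_{ij}\tilde k_j\Big),\qquad
f*\E_\succ(\delta)=\E_\succ\Big(\delta+\sum_jb_j\tilde k_j\Big).
\]
Taking $\delta=\sum_jb'_jk'_j$ gives the rule for $f*f'$. If instead $\E_\succ(\delta)=f^{*-1}$, the second equation says that $\delta=-\sum_jb_j\tilde k_j$. Inserting this in the first gives the rule for $f^{*-1}$.
\end{proof}

Combining these rules with \eqref{eq:free}, we also obtain
\begin{equation}
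\label{eq:freetab}
f\boxplus f':\ \left(\begin{pmatrix}A&\uno b'\\ \uno b&A'\end{pmatrix},(b,b')\right),\qquad\qquad
f^{\boxplus t}:\ \big(A+(t-1)\uno b,\ tb\big).
\end{equation}

\subsection{Reduced tableaux}

The signs in a tableau carry no information until cancellations have been performed. This is the purpose of the following notions.

\begin{defi}[Reduced tableau]
Let $T=(A,b,c)$ be a tableau.
\begin{enumerate}[label=\roman*)]
\item A partition of $I$ is \emph{stable} if $c$ is constant on each block and, for all blocks $P$ and $Q$, the sum $\sum_{j\in Q}a_{ij}$ is the same for all $i\in P$.
\item A stage $i$ is \emph{reachable} if there are stages $i_0,\ldots,i_m=i$, with $m\geq0$, such that $b_{i_0}a_{i_0i_1}\cdots a_{i_{m-1}i_m}\neq0$.
\item $T$ is \emph{reduced} if every stage is reachable and the only stable partition is the partition into singletons.
\end{enumerate}
\end{defi}

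There is a coarsest stable partition. To find it, start with the partition by colours, and keep splitting blocks according to the values of the sums $\sum_{j\in Q}a_{ij}$ until nothing changes. Every stable partition refines each partition met on the way. The \emph{quotient} of $T$ has the blocks of the coarsest stable partition as stages, with
\[
a_{PQ}=\sum_{j\in Q}a_{ij}\quad(i\in P),\qquad b_Q=\sum_{j\in Q}b_j .
\]
We write $T^{\mathrm{red}}$ for the restriction of the quotient to its reachable stages. The \emph{reduced tableau of a formula} is $T^{\mathrm{red}}$, where $T$ is given by Proposition~\ref{prop:tableau}.

\begin{prop}
\label{prop:reduce}
The tableau $T^{\mathrm{red}}$ is reduced, and it has the same output as $T$ in every shuffle algebra.
\end{prop}

\begin{proof}
If $(k_P)$ solves \eqref{eq:stages} for the quotient, then $k_i:=k_P$ for $i\in P$ solves it for $T$, with the same output. In any tableau, $b_j=0$ and $a_{ij}=0$ whenever $i$ is reachable and $j$ is not. Hence deleting the unreachable stages does not change the output either.

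A stable partition of $T^{\mathrm{red}}$ extends by singletons to a stable partition of the quotient. This in turn lifts to a stable partition of $T$ that is at least as coarse as the coarsest one. So the partition we started with consists of singletons.
\end{proof}

\begin{prop}
\label{prop:sufficient}
A non-negative tableau sends positive distributions in $d$ variables to positive distributions, for every $d$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:cp}, all iterates of \eqref{eq:stages} starting from $0$ are conditionally positive. So are their limits $k_i$, and so is $\sum_jb_jk_j$.
\end{proof}

\begin{ex}
For the subordination convolution $\Phi_1^{*-1}*(\Phi_1\boxplus\Phi_2)$ the rules give three stages, of colours $1,1,2$. The first two form a block of a stable partition, and the reduction is
\[
\left(\begin{pmatrix}-1&1&1\\0&0&1\\0&1&0\end{pmatrix},(-1,1,1)\right)\ \longrightarrow\ \left(\begin{pmatrix}0&1\\1&0\end{pmatrix},(0,1)\right).
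\]
The negative entries have cancelled. We recover the subordination theorem for compactly supported measures, and its multivariate version \cite{Nic}.
\end{ex}

\section{Positivity of convolution formulas}
\label{sec:positivity}

We now prove that a reduced tableau which preserves positivity in one variable is non-negative. There are three steps. We first find inputs for which different stages of one colour evaluate their input at different points. By modifying the inputs near these points and rescaling, we then show that each stage may be given an input of its own. Finally, we show that positivity passes from the output to the rows of $A$.

\subsection{The stage equations in one variable}

By \eqref{eq:orthK}, in one variable a tableau acts on inputs $K_1,\ldots,K_N$ through the equations
\begin{equation}
\label{eq:system}
\omega_i=z-\sum_ja_{ij}K_{c(j)}(\omega_j)\quad(i\in I),\qquad K_T=\sum_jb_jK_{c(j)}(\omega_j).
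\end{equation}
We also call $K_T$ the output. Put $\|A\|=\max_i\sum_j|a_{ij}|$.

\begin{lemma}
\label{lem:local}
Let $K_1,\ldots,K_N$ be holomorphic on $\{|w|>r\}$ with $\sup|K_l|<M$, and let $R=r+3\|A\|M$. For $|z|>R$, the system \eqref{eq:system} has exactly one solution with all $|\omega_i|>r$. The functions $\omega_i(z)-z$ are holomorphic and bounded, and the expansion of $K_T$ at $\infty$ is the formal output of $T$.

Let each $K_l$ be replaced by $K_l+\eta H_l$, with $H_l$ holomorphic and bounded on $\{|w|>r\}$. Then the solution is holomorphic in $(z,\eta)$ for $|z|>R$ and small $\eta$. The column $k$ with entries $(K_{c(j)}+\eta H_{c(j)})(\omega_j)$ satisfies
\begin{equation}
\label{eq:variation}
\partial_\eta k|_{\eta=0}=(\Id+DA)^{-1}h,\qquad D=\operatorname{diag}\big(K'_{c(j)}(\omega_j)\big),\quad h_j=H_{c(j)}(\omega_j),
\end{equation}
and $D\to0$ as $z\to\infty$.
\end{lemma}

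\begin{proof}
Any solution with all $|\omega_i|>r$ lies in the polydisc $|\omega_i-z|\leq\|A\|M$. Cauchy's estimate gives $|K_l'(w)|\leq M/(|w|-r)$, so the right-hand side of \eqref{eq:system} is a $\frac12$-contraction of this polydisc. This proves existence, uniqueness and holomorphic dependence. The expansions at $\infty$ of the functions $K_{c(j)}(\omega_j)$ solve \eqref{eq:stages}, whose solution is unique. Finally, differentiation at $\eta=0$ gives $\partial_\eta k=D\,\partial_\eta\omega+h$ and $\partial_\eta\omega=-A\,\partial_\eta k$.
\end{proof}

For inputs in $\Rat$, the $\omega_i(z)$ are real when $z$ is real, by uniqueness. We shall need to pass to limits of inputs whose poles are not confined to a bounded set. The next lemma allows this.

\begin{lemma}
\label{lem:closed}
Let $T$ be a tableau. Let $K^{(n)}_l\in\Rat$ converge to $K_l\in\Rat$ locally uniformly on $\C^+$, for each colour $l$. If the outputs for the inputs $K^{(n)}$ belong to $\Nev$, then so does the output for $K$.
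\end{lemma}

\begin{proof}
The corresponding probability measures converge weakly, so they form a tight family. Since $wG_\mu(w)-1=\int x/(w-x)\,d\mu(x)$, tightness gives $K_l^{(n)}(w)=o(|w|)$ as $w\to\infty$ non-tangentially, uniformly in $n$. Fix $\delta>0$ with $\delta\|A\|\leq1/8$. There is then $Y>0$ such that
\[
|K^{(n)}_l(w)|\leq\delta y\qquad\text{for all $n$ and $l$, whenever $y\geq Y$ and $|w-\ii y|\leq3y/4$}.
\]
The same bound holds for the $K_l$. The derivatives are therefore bounded by $4\delta$ on $|w-\ii y|\leq y/2$.

If $y\geq Y$ and $|z-\ii y|<y/4$, the right-hand side of \eqref{eq:system} is thus a $\frac12$-contraction of the polydisc $|\omega_i-\ii y|\leq y/2$. Its iterates starting from $\omega_i=z$ do not depend on $y$. Hence they converge to a holomorphic solution on the connected open set $U=\bigcup_{y\geq Y}\{|z-\ii y|<y/4\}$. For each $n$ and large $z\in U$, this is the solution of Lemma~\ref{lem:local}. By the identity theorem, the element of $\Nev$ that extends the $n$-th output is given by \eqref{eq:system} on all of $U$. As the contraction constant is independent of $n$, these functions converge pointwise on $U$ to the output for $K$. The latter therefore belongs to $\Nev$.
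\end{proof}

\subsection{Separating the stages}

The first step uses an interpolation argument in the spirit of \cite{HS}.

\begin{lemma}
\label{lem:separate}
Let $T$ be reduced. There are inputs $K_1,\ldots,K_N\in\Rat$ such that the germs $\omega_i$ and $\omega_j$ are different whenever $i\neq j$ and $c(i)=c(j)$.
\end{lemma}

\begin{proof}
Write $i\approx j$ if $c(i)=c(j)$ and $\omega_i=\omega_j$ for every input in $\Rat^N$. For each pair $i\not\approx j$ of the same colour, choose an input for which $\omega_i\neq\omega_j$. Consider the linear combinations of these finitely many inputs with non-negative coefficients. Each Laurent coefficient of $\omega_i-\omega_j$ is a polynomial in the coefficients of the combination, and for each of our pairs one of these polynomials is non-zero. So there is a single input $K\in\Rat^N$ that separates all the pairs. It remains to show that $\approx$ is equality. Since $T$ is reduced, it suffices to show that the classes of $\approx$ form a stable partition.

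Let $i\approx j$, and let $e$ be the difference of the rows $i$ and $j$ of $A$. Then $ek=\omega_j-\omega_i=0$ for every input in $\Rat^N$. Apply this to $K+\eta H$, where $\eta\geq0$ and $H\in\Rat^N$ has its poles in $[-1,1]$. By \eqref{eq:variation},
\begin{equation}
\label{eq:sep}
e\,(\Id+DA)^{-1}h=0,\qquad h_m=H_{c(m)}(\omega_m(z)),
\end{equation}
for all $|z|>R$, where $R$ does not depend on $H$.

Take $z$ real and large. Then the points $\omega_m(z)$ lie outside $[-1,1]$, and inequivalent stages of the same colour give different points. The functions $1/(w-\xi)$ with $\xi\in[-1,1]$ span all real functions on any finite subset of $\R\setminus[-1,1]$, by uniqueness of partial fractions in $\xi$. Also, the $H_l$ can be chosen independently for different colours. Hence the span of the vectors $h$ contains the indicator vector $\uno_Q$ of every class $Q$, and \eqref{eq:sep} gives $e(\Id+DA)^{-1}\uno_Q=0$. Letting $z\to\infty$, we get $e\uno_Q=0$. This is the required stability.
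\end{proof}

\subsection{Giving each stage its own input}

For a tableau $T=(A,b,c)$, we write $[A,b]$ for the tableau with the same entries in which all stages have different colours. Its inputs are families $(L_i)_{i\in I}$. We call $[A,b]$ \emph{admissible} if its output belongs to $\Nev$ whenever all $L_i$ lie in $\Rat_0$.

\begin{prop}
\label{prop:decouple}
Let $T=(A,b,c)$ be reduced, and suppose that its output belongs to $\Nev$ for all inputs in $\Rat$. Then $[A,b]$ is admissible.
\end{prop}

\begin{proof}
Fix $L_i\in\Rat_0$ for $i\in I$, and take $K$ as in Lemma~\ref{lem:separate}. For $z_0>0$ large, the numbers $\xi_i=\omega_i(z_0)$ are real, they are not poles of the $K_l$, and they are distinct for distinct stages of the same colour. For $\eta>0$, define new inputs in $\Rat$ by
\[
K_l^\eta(w)=K_l(w)+\sum_{j:\,c(j)=l}\eta\,L_j\Big(\frac{w-\xi_j}{\eta}\Big).
\]
Let $\omega_i^\eta$ and $K_T^\eta$ be the corresponding germs at $\infty$. By assumption, $K_T^\eta$ belongs to $\Nev$. We now magnify the input of stage $i$ around $\xi_i$, setting
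\[
M_i(v)=\frac{K^\eta_{c(i)}(\xi_i+\eta v)-K_{c(i)}(\xi_i)}{\eta},\qquad
v_i(u)=\frac{\omega_i^\eta(z_0+\eta u)-\xi_i}{\eta}.
\]
The functions $M_i$ lie in $\Rat$. Subtract the equations \eqref{eq:system} for $K$ at $z_0$ from those for $K^\eta$ at $z_0+\eta u$. For large $|u|$ we get
\[
v_i=u-\sum_ja_{ij}M_j(v_j),\qquad \sum_jb_jM_j(v_j)=\frac{K_T^\eta(z_0+\eta u)-K_T(z_0)}{\eta}.
\]
By Lemma~\ref{lem:local}, the last function is the output of $[A,b]$ for the inputs $(M_i)$. It belongs to $\Nev$, because $z_0$ and $K_T(z_0)$ are real and $\eta>0$.

On the other hand,
\[
M_i(v)=\frac{K_{c(i)}(\xi_i+\eta v)-K_{c(i)}(\xi_i)}{\eta}+L_i(v)+\sum_{\substack{j\neq i\\ c(j)=c(i)}}L_j\Big(v+\frac{\xi_i-\xi_j}{\eta}\Big).
\]
In the last sum $\xi_i\neq \xi_j$ and $L_j(\infty)=0$. Hence $M_i(v)\to K'_{c(i)}(\xi_i)\,v+L_i(v)$ as $\eta\to0$, locally uniformly on $\C^+$. Moreover, $K'_{c(i)}(\xi_i)\to0$ as $z_0\to\infty$. Along a suitable sequence of pairs $(z_0,\eta)$ we thus have $M_i\to L_i$ locally uniformly for every $i$. Lemma~\ref{lem:closed}, applied to $[A,b]$, completes the proof.
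\end{proof}

\subsection{Positivity forces subordination}

For the free convolution, the subordination theorem says that the functions $\omega_i$ extend to self-maps of $\C^+$. The next proposition shows that, for any tableau with distinct colours, this property follows from positivity of the output. We denote the $i$-th row of $A$ by $A_i$, so that $z-\omega_i$ is the output of $[A,A_i]$.

\begin{prop}
\label{prop:propagate}
If $[A,b]$ is admissible and $b_i\neq0$, then $[A,A_i]$ is admissible.
\end{prop}

\begin{proof}
Fix inputs $L_j\in\Rat_0$, with solution $\omega=(\omega_j)$ near $\infty$, and fix $\xi\in\R$. Replace $L_i(w)$ by $L_i(w)+\eta/(w-\xi)$, keep the other inputs, and call the output $K^\eta$. For $\eta\geq0$ it extends to an element of $\Nev$, which we denote by the same symbol. By \eqref{eq:variation}, for large $|z|$,
\begin{equation}
\label{eq:derivative}
\partial_\eta K^\eta(z)|_{\eta=0}=\frac{g(z)}{\omega_i(z)-\xi},\qquad g:=\big(b\,(\Id+DA)^{-1}\big)_i .
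\end{equation}
The germ $g$ does not depend on $\xi$. It is not zero, since $g(\infty)=b_i$.

We claim that the germ \eqref{eq:derivative} extends holomorphically to $\C^+$. The system \eqref{eq:system} is rational in $(z,\omega)$, and its Jacobian determinant in $\omega$ is $\det(\Id+AD)$, which tends to $1$ at $\infty$. By the Jacobian criterion, the $\omega_j$ are algebraic functions of $z$. They are not constant, and a non-zero algebraic function has only finitely many zeros and poles on its compact Riemann surface. So there is a finite set $Z\subset\C$ with the following property. The germ $\omega$ continues analytically along every path in $\C\setminus Z$, and along every such continuation
\[
\omega_j\text{ avoids the poles of }L_j\text{ for all }j,\qquad \omega_i\neq\xi,\qquad\det(\Id+AD)\neq0 .
\]

Let $z_1\in\C^+\setminus Z$, and join it to a point of large modulus by a path in $\C^+\setminus Z$. Apply the implicit function theorem at $\eta=0$ at each point of the path. By compactness, there are $\eta_0>0$ and a finite chain of discs in $\C^+$ along the path, through which the solution of the perturbed system continues as a holomorphic function of $(z,\eta)$ for $|\eta|<\eta_0$. The output continues with it. For $0\leq\eta<\eta_0$ this continuation must equal $K^\eta$, because $K^\eta$ is holomorphic on all of $\C^+$. Consequently the quotients $(K^\eta-K^0)/\eta$ converge uniformly near $z_1$ as $\eta\downarrow0$. These quotients are holomorphic on $\C^+$ and converge locally uniformly on $\C^+\setminus Z$. By the maximum principle they converge locally uniformly on $\C^+$. This proves the claim.

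Write $F_\xi$ for the holomorphic extension of \eqref{eq:derivative}. Near $\infty$ we have $\omega_i=F_1/(F_1-F_0)$ and $g=\omega_iF_0$. Hence $\omega_i$ and $g$ extend meromorphically to $\C^+$, and
\[
g=(\omega_i-\xi)F_\xi\quad\text{on }\C^+,\text{ for every }\xi\in\R.
\]
It follows that $g$ vanishes at every point of $\C^+$ where $\omega_i$ takes a real value. The set $\omega_i(\C^+)$ is open and connected in the Riemann sphere, and it meets $\C^+$. If it were not contained in $\C^+$, it would contain a real interval. Then $g$ would have uncountably many zeros, which is impossible. So $\omega_i$ maps $\C^+$ into itself. Since $\omega_i(z)/z\to1$, the function $z-\omega_i$ belongs to $\Nev$.
\end{proof}

\subsection{The positivity criterion}

We state the main theorem for tableaux. By Proposition~\ref{prop:tableau}, it applies to every convolution formula.

\begin{theo}
\label{thm:positive}
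For a tableau $T$, the following are equivalent.
\begin{enumerate}[label=\roman*)]
\item For all finitely supported probability measures $\mu_1,\ldots,\mu_N$ on $\R$, the distribution $T(\mu_1,\ldots,\mu_N)$ is positive.
\item The reduced tableau $T^{\mathrm{red}}$ is non-negative.
\item For every $d$ and all positive distributions $\Phi_1,\ldots,\Phi_N$ in $d$ variables, the distribution $T(\Phi_1,\ldots,\Phi_N)$ is positive.
\end{enumerate}
\end{theo}

\begin{proof}
By Proposition~\ref{prop:reduce} we may assume that $T=(A,b,c)$ is reduced. Proposition~\ref{prop:sufficient} shows that ii) implies iii), and iii) contains i).

Assume i). For inputs in $\Rat$, the output $K_T$ is holomorphic at $\infty$, so the corresponding distribution is bounded. Being positive, it is a compactly supported probability measure, and $K_T$ belongs to $\Nev$. By Proposition~\ref{prop:decouple}, $[A,b]$ is admissible. Given a stage $i$, choose $i_0,\ldots,i_m=i$ with $b_{i_0}a_{i_0i_1}\cdots a_{i_{m-1}i_m}\neq0$. Proposition~\ref{prop:propagate} shows successively that $[A,A_{i_0}],\ldots,[A,A_{i_m}]$ are admissible. Thus $[A,A_i]$ is admissible for every $i$.

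It remains to see that the weights of any admissible tableau $[A,b']$ are non-negative. Take $L_j(w)=1/w$ and let all other inputs be zero. The output is $b'_j/z+O(z^{-2})$, and its imaginary part at $z=\ii y$ is $-b'_j/y+O(y^{-2})$. Hence $b'_j\geq0$. Applying this to $b'=b$ and to $b'=A_i$ gives ii).
\end{proof}

The criterion also decides free divisibility. Recall that a compactly supported probability measure is freely infinitely divisible if and only if all its free powers with exponent $t>0$ are positive \cite[Lecture~13]{NS06}.

\begin{cor}
\label{cor:fid}
Let $(A,b,c)$ be the reduced tableau of a convolution formula $f$, and let $t>0$. Then $f^{\boxplus t}$ preserves positivity if and only if $b_j\geq0$ and $a_{ij}\geq(1-t)b_j$ for all $i,j$. In particular, $f$ sends all compactly supported probability measures to freely infinitely divisible ones if and only if $a_{ij}\geq b_j\geq0$ for all $i,j$.
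\end{cor}

\begin{proof}
By \eqref{eq:freetab} and Theorem~\ref{thm:positive}, it suffices to check that $(A+(t-1)\uno b,tb,c)$ is reduced. Adding the same vector to all rows does not change the stable partitions. A shortest path reaching a stage in $(A,b,c)$ meets the support of $b$ only at its first stage. Its matrix entries are therefore unchanged, and the stage remains reachable.
\end{proof}

\begin{ex}
i) Let $p,q>0$. The formula $\Phi^{\uplus p}\boxplus\Phi^{\uplus q}$ has two stages of one colour, with $A=\left(\begin{smallmatrix}0&q\\p&0\end{smallmatrix}\right)$ and $b=(p,q)$. If $p=q$, the reduced tableau is $A=(p)$, $b=(2p)$, and the free power with exponent $t>0$ always exists exactly when $t\geq1/2$. If $p\neq q$, the tableau is already reduced, and the threshold jumps to $t\geq1$, however close $p$ and $q$ are.

ii) For $t>0$, the convolution $(\Phi^{\uplus t}\boxplus\Psi^{\uplus t})^{\uplus1/t}$ of Bo\.zejko and Wysocza\'nski \cite{BW} is the one linearized by the $t$-Boolean cumulants. The map $\mathbb B_1$ has the tableau $A=b=(1)$, and it parametrizes the compactly supported freely infinitely divisible laws \cite{BN08}. Substituting $\mathbb B_1(\Phi_1)$ and $\mathbb B_1(\Phi_2)$ gives the reduced tableau $A=\left(\begin{smallmatrix}1&t\\t&1\end{smallmatrix}\right)$, $b=(1,1)$. So this convolution preserves the class of such laws if and only if $t\geq1$.
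\end{ex}

\section{Completeness of the shuffle calculus}
\label{sec:identities}

In this section we describe all identities between convolution formulas. The link with positivity is that the Boolean difference of two equal formulas is the probability measure $\delta_0$. Two tableaux are \emph{isomorphic} if a bijection between their stages preserves $A$, $b$ and $c$.

\begin{theo}
\label{thm:identity}
For two tableaux $T$ and $T'$, and in particular for two convolution formulas, the following are equivalent.
\begin{enumerate}[label=\roman*)]
\item They agree on all finitely supported probability measures on $\R$.
\item Their reduced tableaux are isomorphic.
\item They agree in every shuffle algebra.
\item They agree on all distributions in any number of variables.
\end{enumerate}
\end{theo}

\begin{proof}
Proposition~\ref{prop:reduce} shows that ii) implies iii). The implications from iii) to iv) and from iv) to i) are specializations. Assume i). We may suppose that $T=(A,b,c)$ and $T'=(A',b',c')$ are reduced, with disjoint sets of stages $I$ and $I'$.

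The tableau $T''=(A\oplus A',(b,-b'))$, with the given colours, has output $K_{T''}=0$ for all inputs in $\Rat$. By Theorem~\ref{thm:positive}, the weights of $(T'')^{\mathrm{red}}$ are non-negative. Their sum is the output for the constant inputs $K_l=1$, so it is zero. Hence all these weights vanish, and $(T'')^{\mathrm{red}}$ is empty. In other words, the entries of $(b,-b')$ sum to zero on each block of the coarsest stable partition of $T''$.

This partition induces stable partitions of $T$ and of $T'$, which must consist of singletons. So each of its blocks is either a singleton or a pair $\{i,i'\}$ with $i\in I$, $i'\in I'$ and $c(i)=c'(i')$. Singletons have weight zero, and $b_i=b'_{i'}$ for pairs. For two pairs $\{i,i'\}$ and $\{j,j'\}$, stability gives $a_{ij}=a'_{i'j'}$. For a pair $\{i,i'\}$ and a singleton $\{j\}\subseteq I$, it gives $a_{ij}=0$, and likewise for singletons in $I'$. Thus a singleton would be an unreachable stage of $T$ or $T'$. There are none, so $i\mapsto i'$ is an isomorphism.
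\end{proof}

In particular, the reduced tableau depends only on the operation that a formula defines on probability measures, and not on the way the formula is written.

\begin{ex}
By \eqref{eq:freetab}, applying $\mathbb B_t$ to a formula replaces $(A,b)$ by $(A+t\uno b,b)$. This gives the identity $\mathbb B_s\circ\mathbb B_t=\mathbb B_{s+t}$ of \cite{BN08,BN09}. Similarly, $(\Phi^{\boxplus p})^{\uplus q}$ has the tableau $(p-1,pq)$, and $(\Phi^{\uplus q'})^{\boxplus p'}$ has the tableau $((p'-1)q',p'q')$. For non-zero exponents, the two formulas agree on measures exactly when $p'q'=pq$ and $q'=1-p+pq$. This is the commutation relation of \cite{BN08}.
\end{ex}

\section{Pre-Lie series and the conditionally monotone convolution}
\label{sec:series}

Monotone, c-monotone and $t$-monotone cumulants are related to Boolean cumulants by infinite series in the pre-Lie product $\alpha\lhd\gamma=\alpha\prec\gamma-\gamma\succ\alpha$; see \cite{EFP2,CEFPP,CEF}. We finish by determining which series of this kind preserve joint distributions of bounded operators.

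\subsection{Series indexed by trees}

Let $\Tr$ be the set of non-planar rooted trees with vertices coloured by $[N]$. A \emph{forest} is a monomial, possibly empty, in the polynomial algebra $\R[\Tr]$, and $|F|$ is the number of vertices of a forest $F$. The tree $B_l(F)$ is obtained by joining the trees of $F$ to a new root of colour $l$. We extend $B_l$ linearly to $\R[\Tr]$.

Let $\NCirr(n)$ be the set of non-crossing partitions of $[n]$ in which $1$ and $n$ share a block. For $\pi\in\NCirr(n)$ and a colouring $\chi$ of its blocks, the nesting of the blocks defines a tree $t(\pi,\chi)\in\Tr$, rooted at the outer block.

\begin{defi}[Pre-Lie series]
A \emph{pre-Lie series} is a function $\Ser:\Tr\to\R$. It sends the distributions $\E_\succ(\beta_1),\ldots,\E_\succ(\beta_N)$ to $\E_\succ(\Ser[\beta])$, where for a word $w$ of length $n$
\begin{equation}
\label{eq:series}
\Ser[\beta](w)=\sum_{\pi\in\NCirr(n)}\ \sum_{\chi:\pi\to[N]}\Ser\big(t(\pi,\chi)\big)\prod_{V\in\pi}\beta_{\chi(V)}(w_V).
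\end{equation}
\end{defi}

The name is justified as follows. By \cite{CEFPP}, $(\alpha\lhd\gamma)(w)$ is the sum of $\alpha(w_1w_3)\gamma(w_2)$ over all factorizations $w=w_1w_2w_3$ into non-empty words. Attach to a tree $\tau$ the series with value $|\operatorname{Aut}\tau|$ at $\tau$ and value $0$ elsewhere. Then $\lhd$ becomes the sum of all graftings of one tree on another. Since the one-vertex trees generate the span of $\Tr$ under grafting \cite{CL}, the expressions \eqref{eq:series} are exactly the formal real sums of iterated pre-Lie products of $\beta_1,\ldots,\beta_N$.

An irreducible non-crossing partition consists of its outer block, a decomposition of each gap of that block into intervals, and an irreducible partition of each interval. Therefore \eqref{eq:boolean} and \eqref{eq:orth} show that $\beta_l\vdash\Ser[\beta]$ is given by the series
\begin{equation}
\label{eq:orthseries}
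B_{l'}(\tau_1\cdots\tau_m)\ \longmapsto\ \delta_{ll'}\,\Ser(\tau_1)\cdots\Ser(\tau_m).
\end{equation}
Iterating \eqref{eq:stages}, we see that every tableau acts by a pre-Lie series. The following definition extends the resulting formula to infinitely many stages.

\begin{defi}[Continuous tableau]
A \emph{non-negative continuous tableau} consists of a compact Hausdorff space $X$ and, for each $l\in[N]$, a positive linear operator $\mathsf A_l$ on $C(X,\R)$ and a finite positive Radon measure $\mathsf b_l$ on $X$. For a forest $F$, define $e_F\in C(X,\R)$ recursively by
\[
e_1=1,\qquad e_{FF'}=e_Fe_{F'},\qquad e_{B_l(F)}=\mathsf A_le_F.
\]
The series of the tableau is $\Ser(B_l(F))=\int e_F\,d\mathsf b_l$.
\end{defi}

\subsection{Classification of positive series}

Our test uses $2N$ variables, which we combine as $y_l=x_{2l-1}+\ii x_{2l}$. Let $\Lambda_l$ be the distribution in which $y_l$ is the matrix $\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$, the other $y_{l'}$ are zero, and the state is the upper left entry. By \eqref{eq:gns}, its Boolean cumulant form takes the value $1$ on $y_l^*y_l$. It vanishes on every other word in the letters $y_1,y_1^*,\ldots,y_N,y_N^*$.

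We use the following case of the theorem of Berg and Maserick \cite{BM}. Let $L$ be a linear functional on $\R[\Tr]$ with $L(p^2)\geq0$ for all $p$, and with $|L(F)|\leq C'C^{|F|}$ for all forests $F$. Then $L$ is integration against a positive Radon measure on the compact space
\[
X_0=\prod_{\tau\in\Tr}\big[-C^{|\tau|},C^{|\tau|}\big],
\]
on which each tree is regarded as a coordinate function. The passage from positive definiteness to a kernel in the proof below is analogous to the use of reflection positivity for graph limits \cite{LS}.

\begin{theo}
\label{thm:series}
For a pre-Lie series $\Ser$, the following are equivalent.
\begin{enumerate}[label=\roman*)]
\item For every $d$, the series sends positive bounded distributions in $d$ variables to positive bounded distributions.
\item It sends $(\Lambda_1,\ldots,\Lambda_N)$ to a positive bounded distribution.
\item It is the series of a non-negative continuous tableau.
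\item There is $C$ such that $|\Ser(\tau)|\leq C^{|\tau|}$ for all $\tau$. Moreover, for every $n$, the series agrees on all trees with at most $n$ vertices with a formula built from $\epsilon$ and the variables using only non-negative Boolean powers and the c-monotone convolution \eqref{eq:cmon}.
\end{enumerate}
\end{theo}

\begin{proof}
Clearly i) implies ii).

\smallskip
\emph{ii) implies iii).} Let $\gamma$ be the Boolean cumulant form of the distribution in ii). Read $y_l^*$ as an opening bracket and $y_l$ as a closing bracket, both of colour $l$. A well-bracketed word has a forest as its \emph{shape}. Concatenation multiplies shapes, and $y_l^*wy_l$ has shape $B_l(F)$ when $w$ has shape $F$. The words $w$ and $w^*$ have the same shape. If the shape of $w$ is a tree $\tau$, only the matching of the brackets contributes to \eqref{eq:series}, so
\begin{equation}
\label{eq:dyck}
\gamma(w)=\Ser(\tau).
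\end{equation}
As $|w|=2|\tau|$, boundedness gives $|\Ser(\tau)|\leq C^{|\tau|}$ for some $C\geq1$.

Extend $\Ser$ linearly to the span of $\Tr$. Let $\mathcal L$ be the set of functionals on $\R[\Tr]$ of the form
\[
L(q)=\Ser\Big(B_{l_1}\big(p_1^2\,B_{l_2}\big(p_2^2\cdots B_{l_m}(p_m^2\,q)\cdots\big)\big)\Big),\qquad m\geq1,\quad l_j\in[N],\quad p_j\in\R[\Tr].
\]
This set is stable under the maps $L\mapsto L(p^2\,\cdot\,)$ and $L\mapsto L\circ B_l$. Replace each forest in $p_j$ by a word of that shape, and call the result $P_j$. The polynomial $P=P_my_{l_m}\cdots P_2y_{l_2}P_1y_{l_1}$ has no constant term, and \eqref{eq:dyck} gives $L(1)=\gamma(P^*P)$. This is non-negative by Lemma~\ref{lem:cp}. By the stability of $\mathcal L$, it follows that $L(p^2)\geq0$ for all $L\in\mathcal L$ and all $p$. We also have $|L(F)|\leq C_LC^{|F|}$ for some constant $C_L$. So each $L\in\mathcal L$ is given by a positive measure $m_L$ on $X_0$. Let $X$ be the closure of the union of the supports of these measures.

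Suppose that $q\in\R[\Tr]$ is non-negative on $X$. For $L\in\mathcal L$ and $p\in\R[\Tr]$, the functional $L'=L(p^2B_l(\,\cdot\,))$ lies in $\mathcal L$. Therefore
\[
\int p^2\,B_l(q)\,dm_L=\int q\,dm_{L'}\geq0 .
\]
Polynomials are dense in $C(X_0,\R)$, so $B_l(q)\geq0$ on the support of $m_L$. As $L$ was arbitrary, $B_l(q)\geq0$ on $X$. Hence $q|_X\mapsto B_l(q)|_X$ is a well-defined positive map on a dense unital subalgebra of $C(X,\R)$. Such a map is bounded, and it extends to a positive operator $\mathsf A_l$. Let $\mathsf b_l$ be the measure of $\Ser\circ B_l\in\mathcal L$. By induction $e_F=F|_X$, and so $\int e_F\,d\mathsf b_l=\Ser(B_l(F))$.

\smallskip
\emph{iii) implies iv).} The bound holds for any $C$ that exceeds the norms of the $\mathsf A_l$ and the masses of the $\mathsf b_l$. We prove the second assertion by induction on $n$, for fixed operators $\mathsf A_l$ and all choices of the measures $\mathsf b_l$. For $n=0$ we take $\epsilon$.

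Let $n\geq1$. For $x\in X$, the series $\tau\mapsto e_\tau(x)$ is obtained by taking for $\mathsf b_l$ the measure $\phi\mapsto(\mathsf A_l\phi)(x)$. By induction it agrees, on trees with fewer than $n$ vertices, with a formula $f_x$ of the required kind. By Carath\'eodory's theorem there are finitely many points $x_{l,r}\in X$ and weights $t_{l,r}\geq0$ such that
\[
\int e_F\,d\mathsf b_l=\sum_rt_{l,r}\,e_F(x_{l,r})\qquad\text{for all $l$ and all forests with }|F|<n .
\]
By \eqref{eq:orthseries}, the formula
\[
\biguplus_{l,r}\big(\Phi_l^{\uplus t_{l,r}}\vdash f_{x_{l,r}}\big)
\]
agrees with $\Ser$ on all trees with at most $n$ vertices. It is obtained from $\epsilon$ by applying \eqref{eq:cmon} once for each pair $(l,r)$.

\smallskip
\emph{iv) implies i).} Moments of order at most $n$ depend only on trees with at most $n$ vertices. The formulas in iv) preserve positivity by Lemma~\ref{lem:cp}, and hence so does $\Ser$. The sum \eqref{eq:series} has at most $(4N)^n$ terms, so the bound on $\Ser$ shows that boundedness is preserved as well.
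\end{proof}

\begin{ex}
i) Take $N=2$ and $X=[0,1]$. Let $\mathsf b_1$ be Lebesgue measure, let $\mathsf b_2=0$ and $\mathsf A_1=0$, and let $(\mathsf A_2\phi)(x)=\int_0^x\phi$. If the root of $\tau$ has colour $1$ and all its other vertices have colour $2$, then $\Ser(\tau)$ is the reciprocal of the tree factorial of $\tau$. Otherwise $\Ser(\tau)=0$. By \cite[Lem.~4.5]{CEF}, this series gives the Boolean cumulants of $\Phi$ in terms of the c-monotone cumulants of a pair $(\Phi,\Psi)$ and the monotone cumulants of $\Psi$. So the c-monotone moment-cumulant relation is a non-negative continuous tableau.

ii) Every series in Theorem~\ref{thm:series} has non-negative coefficients. Consider the real monotone power $\Phi^{*r}$, obtained by multiplying the monotone cumulants by $r$. It is a pre-Lie series whose coefficients are polynomials in $r$. By \eqref{eq:rules} and \eqref{eq:orthseries}, its coefficients on the trees without branching obey Pascal's rule, so the coefficient on the one with $k$ vertices is $\binom rk$. Hence $\Phi^{*r}$ satisfies the conditions of the theorem exactly when $r$ is a non-negative integer. Now let $s,t\in(0,1]$. The distribution whose $t$-monotone cumulants \cite[Sec.~7]{CEF} are the $s$-monotone cumulants of $\Phi$ is $((\Phi^{\uplus s})^{*t/s})^{\uplus1/t}$. This operation therefore preserves positive bounded distributions in all numbers of variables if and only if $t/s$ is an integer.
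\end{ex}

\begin{rem}
\label{rem:sharp}
In Theorems~\ref{thm:positive} and~\ref{thm:identity}, the passage from one variable to several does not extend to all pre-Lie series, or even to those with finite support. Let $N=1$, write $\bullet=B(1)$, and put $\tau_1=B(B(\bullet\,\bullet))$ and $\tau_2=B(\bullet\,B(\bullet))$. By Taylor expansion of \eqref{eq:orthK}, the indicator functions of these trees act in one variable as $K\mapsto-\frac12K'K''K^2$ and $K\mapsto-K'K''K^2$. The series with $\Ser(\bullet)=1$, $\Ser(\tau_1)=2$, $\Ser(\tau_2)=-1$ and no other terms is thus the identity on distributions in one variable. It preserves boundedness and has a negative coefficient, so by Theorem~\ref{thm:series} it does not preserve positivity in two variables. We do not know whether one variable suffices when non-integer monotone powers are added to Definition~\ref{def:formula}.
\end{rem}

\end{document}
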